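\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Coisotropic deformations in the smooth case]{Deformations of coisotropic submanifolds for arbitrary smooth Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

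\begin{abstract}
We prove that the deformations of a coisotropic submanifold $C$ of any smooth Poisson manifold are exactly the Maurer-Cartan elements of an explicit $L_\infty$-algebra with at most $\dim C+2$ brackets and a quadratic Maurer-Cartan equation. This algebra is quasi-isomorphic to that of Oh-Park and Cattaneo-Felder, and its gauge equivalence is Hamiltonian equivalence. We also give a version without tubular neighbourhoods, and we determine the Denjoy-Carleman classes for which the original algebra suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We describe the coisotropic submanifolds near a given one, $C$, in a Poisson manifold $(M,\pi)$, assuming nothing about $\pi$ beyond smoothness.

Oh and Park \cite{OP} and Cattaneo and Felder \cite{CF} attached to $C$ an $L_\infty[1]$-algebra $\fa=\Gamma(\wedge NC)[1]$ which governs its formal deformations. Sch\"atz and Zambon \cite[Theorem 1.12]{SZ} proved that if $\pi$ is fibrewise entire, then the Maurer-Cartan series of $\fa$ converges and its zeros are the coisotropic deformations. L\^e, Oh, Tortorella and Vitagliano \cite{LOTV} extended this to Jacobi manifolds and proved a converse to the convergence statement. Under the same hypothesis, gauge equivalence is Hamiltonian equivalence \cite{LOTV,SZ2}.

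For general $\pi$ the algebra $\fa$ is too small, because it sees only the Taylor series of $\pi$ along $C$. The closest known results in that generality are due to Sch\"atz \cite{S1,S2}; see \cite{LTV} for the Jacobi case. They use the BFV-complex, a differential graded Lie algebra (DGLA) quasi-isomorphic to $\fa$. There one must first select the ``normalized'' or ``geometric'' Maurer-Cartan elements, and then pass to a quotient, to obtain the coisotropic sections.

In \S\ref{sec:def} we construct, for every smooth $\pi$, an $L_\infty$-algebra quasi-isomorphic to $\fa$ for which no convergence, selection or quotient is involved. It has finitely many brackets, its Maurer-Cartan set is homeomorphic to the set of coisotropic sections, and its gauge equivalence is Hamiltonian equivalence (Theorem \ref{main}). In \S\ref{sec:glob} we treat compact coisotropic submanifolds which are isotopic to $C$ but need not be close to it. In \S\ref{sec:sim} we let $\pi$ vary and prove two optimality statements. First, brackets of arity greater than two cannot in general be avoided in non-negative degrees. Second, among Denjoy-Carleman classes, $\fa$ itself suffices exactly for the quasi-analytic ones.

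The method is to replace the exponential series by the differential equation that it solves. It rests on the fact, due to Voronov \cite{V} and developed by Bandiera \cite{B}, that $\fa$ models a homotopy fibre, and hence a DGLA of polynomial paths. Bandiera and Manetti \cite{BM} used such homotopy fibres for formal coisotropic deformations. We use smooth paths, which retain the non-formal information, and we cut the path algebra down so that each deformation occurs only once.

\section{Deformations in the smooth case}\label{sec:def}

We define an $L_\infty$-structure on a space of paths of multivector fields. We then identify its Maurer-Cartan elements, its gauge equivalences and its quasi-isomorphism type.

\subsection{Paths of multivector fields}

Fix a vector bundle $E\to C$ and a smooth Poisson structure $\pi$ on $E$ for which the zero section is coisotropic.

\begin{remark}
It is no restriction to have $\pi$ defined on all of $E$. Suppose it is given on an open, fibrewise star-shaped neighbourhood $U$ of $C$. Multiply the Euler vector field by a positive function, equal to $1$ near $C$, so that it becomes bounded for a complete metric on $U$. Let $\Phi$ be the resulting complete flow. For large $s$ the point $\Phi_s(e^{-s}v)$ does not depend on $s$, locally uniformly in $v$. This defines a fibre-preserving diffeomorphism $E\to U$ which is the identity near $C$; its inverse is $u\mapsto e^s\Phi_{-s}(u)$ for large $s$. We pull $\pi$ back along it.
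\end{remark}

Let $\fh=\chi^\bullet(E)[1]$ be the graded Lie algebra of multivector fields, with functions in degree $-1$. The fibrewise constant vertical fields form an abelian subalgebra $\fa=\Gamma(\wedge E)[1]$. Restricting to $C$ and projecting along $TC$ gives $P\colon\fh\to\fa$, and $\ker P$ is a subalgebra containing $\pi$. The brackets of \cite{OP,CF} on $\fa$ are
\[
\lambda_k(a_1,\dots,a_k)=P[\dots[\pi,a_1],\dots,a_k].
\]
For $\alpha\in\Gamma(E)$ let $\phi^\alpha$ be translation by $\alpha$. As $\phi^\alpha$ maps $\graph(-\alpha)$ to $C$, we have
\[
\Def:=\{\alpha:\graph(-\alpha)\text{ is coisotropic}\}=\{\alpha: P((\phi^\alpha)_*\pi)=0\}.
\]

\begin{remark}\label{rem:conv}
We use the standard description of $L_\infty$-structures by coefficients.
\begin{enumerate}
\item Let $(\Lambda,\delta)$ be a nilpotent graded commutative dg algebra, and extend all operations $\Lambda$-multilinearly with Koszul signs. For an $L_\infty[1]$-algebra $W$, the series $\MC(w)=\sum_{k\ge1}\frac1{k!}\lambda_k(w^{\otimes k})$ is defined on degree zero elements of $\Lambda\otimes W$. It determines the brackets by polarization. We call $w$ \emph{Maurer-Cartan over $\Lambda$} if $\delta w+\MC(w)=0$. For $\fa$ we have $\MC(a)=P(e^{[\cdot,a]}\pi)$.
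\item An $L_\infty$-structure on $L$ is an $L_\infty[1]$-structure on $L[1]$. We then evaluate $\MC$ on degree one elements of $\Lambda\otimes L$, so that a DGLA has $\MC(w)=dw+\half[w,w]$. We pass freely between the two conventions.
\item Let $\Lambda$ have zero differential, and put $\Lambda[\epsilon]=\Lambda\oplus\epsilon\Lambda$ with $|\epsilon|=-1$ and $\delta=\partial/\partial\epsilon$. For $w'=w-\epsilon\MC(w)$, the element $\delta w'+\MC(w')$ is the derivative of $\MC$ at $w$ in the direction $-\epsilon\MC(w)$. So the higher Jacobi identities hold if and only if $w'$ is always Maurer-Cartan over $\Lambda[\epsilon]$. Likewise, a power series is an $L_\infty$-morphism if and only if it preserves Maurer-Cartan elements over every $\Lambda$.
\end{enumerate}
\end{remark}

Consider expressions $\zeta=X(t)+dt\,Y(t)$, where $X$ and $Y$ are multivector fields on $E$ depending smoothly on $t\in[0,1]$. They form a DGLA with differential $d\zeta=dt\,\partial_tX$. Write $\zeta(t)=X(t)$ and
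\[
\pr\,\zeta=\zeta-tP\zeta(1).
\]
The subspace
\[
\fF=\{\zeta:\ \zeta(0)=0,\ P\zeta(1)=0\}
\]
is a DGLA with differential $d_\pi=d+[\pi,\cdot]$. All spaces of fields carry the $\mathcal C^\infty$-topology.

\begin{defi}\label{def:L}
Let $L\subset\fF$ be the graded subspace, concentrated in degrees $\ge0$, with
\[
L^0=dt\,\mathcal C^\infty(C),\qquad L^1=\{X(t)+dt\,\alpha\in\fF^1:\alpha\in\Gamma(E)\},\qquad L^k=\fF^k\quad(k\ge2).
\]
Here the $dt$-components of elements of $L^0$ and $L^1$ do not depend on $t$. For degree reasons $\fg:=L^{\ge1}$ is a sub-DGLA of $\fF$.

Write a degree one element of $\Lambda\otimes L$ as $w=dt\,f+z$, with $f\in\Lambda\otimes\fa^{-1}$ and $z\in\Lambda\otimes\fg$. Put
\[
b=P\big(e^{[\cdot,f]}(\pi+z(1))\big)=b_-+b_+,\qquad A=\pi+z-tb_+,
\]
where $b_-\in\Lambda\otimes\fa^{-1}$ and $b_+\in\Lambda\otimes\fa^{\ge0}$. Define
\begin{equation}\label{eq:MC}
\begin{aligned}
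\MC(w)&=\pr\big(dA+\half[A,A]\big)-dt\,b_-\\
&=d_\pi z+\half[z,z]-dt\,b-\pr\big(t[\pi+z,b_+]\big).
\end{aligned}
\end{equation}
\end{defi}

The second line shows that $\MC(w)\in\Lambda\otimes L$. Indeed $\fa$ is abelian, so $[\pi+z,b_+]$ takes values in $\fh^{\ge1}$.

\subsection{Deformations of coisotropic submanifolds}

\begin{defi}
A time-dependent vector field $Y_s$ \emph{moves} a smooth family of submanifolds $(C_s)_{s\in[0,1]}$ if $\partial_s+Y_s$ is tangent to $\bigcup_s\{s\}\times C_s$. The family is \emph{Hamiltonian} if it is moved by $[\pi,H_s]$ for a smooth family of functions $H_s$.

Two Maurer-Cartan elements are \emph{gauge equivalent} if they are the values at $s=0,1$ of a Maurer-Cartan element whose coefficients are smooth differential forms in $s\in[0,1]$.
\end{defi}

If the $C_s$ are compact, one can cut off $H_s$. A Hamiltonian family is then the same as the orbit of $C_0$ under a compactly supported Hamiltonian isotopy.

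\begin{thm}\label{main}
Let $\pi$ be any smooth Poisson structure on $E$ for which $C$ is coisotropic.
\begin{enumerate}
\item Formula \eqref{eq:MC} defines an $L_\infty$-structure on $L$ whose brackets are continuous and vanish in arity greater than $\dim C+2$. It restricts to the DGLA structure of $\fg$, so its Maurer-Cartan equation is $d_\pi w+\half[w,w]=0$.
\item The projection $X+dt\,\alpha\mapsto\alpha$ is a homeomorphism from the set of Maurer-Cartan elements of $L$ onto $\Def$. Its inverse is
\[
\alpha\mapsto w_\alpha=(\phi^{t\alpha})_*\pi-\pi+dt\,\alpha .
\]
\item The elements $w_{\alpha_0}$ and $w_{\alpha_1}$ are gauge equivalent if and only if there is a smooth path $\alpha_s$ in $\Def$ joining $\alpha_0$ to $\alpha_1$ such that $\graph(-\alpha_s)$ is a Hamiltonian family.
\item There is an $L_\infty$-quasi-isomorphism $i\colon\fa\to L$ whose linear part maps the $\lambda_1$-closed sections of $E$ bijectively onto the $1$-cocycles of $L$. Moreover, for every $\alpha\in\Def$, the twist of $L$ by $w_\alpha$ is quasi-isomorphic to the algebra of Oh-Park and Cattaneo-Felder of $\graph(-\alpha)$.
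\end{enumerate}
\end{thm}

\begin{proof}
(1) The higher Jacobi identities are Proposition \ref{prop:jac} below. Up to sign, bracketing with a function on $C$ is contraction with a one-form pulled back from $C$. More than $\dim C$ such contractions give zero. Hence $b$ is a polynomial in $w$ of degree at most $\dim C+1$, and $\MC(w)$ has degree at most $\dim C+2$. All operations in \eqref{eq:MC} are continuous. If $f=0$, then $b=P(\pi+z(1))=0$, and we recover the structure of $\fg$.

(2) Let $w=X+dt\,\alpha\in L^1$ and $\pi_t=\pi+X(t)$, so that $\pi_0=\pi$ and $P\pi_1=0$. The Maurer-Cartan equation reads
\begin{equation}\label{eq:transport}
\partial_t\pi_t+[\alpha,\pi_t]=0,\qquad[\pi_t,\pi_t]=0 .
\end{equation}
The first equation says that $(\phi^{t\alpha})^*\pi_t$ is constant, that is, $\pi_t=(\phi^{t\alpha})_*\pi$. It therefore implies the second. The boundary condition $P\pi_1=0$ becomes $\alpha\in\Def$. Both $w\mapsto\alpha$ and $\alpha\mapsto w_\alpha$ are continuous.

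(3) A degree one element with coefficients in forms in $s$ is given by a path $z=\pi_{s,t}-\pi+dt\,\alpha_s$ in $L^1$ and by $f=ds\,f_s$, with $f_s\in\mathcal C^\infty(C)$. Here $\delta=ds\,\partial_s$. We find $b=b_+=-ds\,\beta_s$, where $\beta_s=P[\pi_{s,1},f_s]\in\Gamma(E)$. Thus $A=\pi_{s,t}+dt\,\alpha_s+t\,ds\,\beta_s$.

The $ds$-free part of $\delta w+\MC(w)=0$ says that $z=w_{\alpha_s}$ with $\alpha_s\in\Def$. The remaining part is
\[
\pr\big(ds\,(\partial_s\pi_{s,t}+t[\beta_s,\pi_{s,t}])\big)+ds\,dt\,(\partial_s\alpha_s-\beta_s)=0 .
\]
Translations commute, so $\partial_s\pi_{s,t}=-t[\partial_s\alpha_s,\pi_{s,t}]$. They also preserve $f_s$. The equation is therefore equivalent to
\begin{equation}\label{eq:gauge}
\partial_s\alpha_s=P\big((\phi^{\alpha_s})_*[\pi,f_s]\big).
\end{equation}

The map $(s,v)\mapsto(s,\phi^{\alpha_s}v)$ carries $\partial_s+Y_s$ to $\partial_s+\partial_s\alpha_s+(\phi^{\alpha_s})_*Y_s$. So $Y_s$ moves $C_s=\graph(-\alpha_s)$ if and only if $\partial_s\alpha_s=-P((\phi^{\alpha_s})_*Y_s)$. Hence \eqref{eq:gauge} says that $[\pi,-f_s]$ moves $C_s$.

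Conversely, suppose that $[\pi,H_s]$ moves $C_s$. As in \cite{LOTV,SZ2}, put $f_s=-H_s\circ(-\alpha_s)$. Then $H_s+f_s$ vanishes on the coisotropic submanifold $C_s$, so $[\pi,H_s+f_s]$ is tangent to $C_s$. Therefore $[\pi,-f_s]$ moves $C_s$ too.

(4) This is Proposition \ref{prop:qi} below.
\end{proof}

\begin{remark}
\hspace{0cm}
\begin{enumerate}
\item The series $e^{t[\cdot,\alpha]}\pi$ is the Taylor series of the solution of \eqref{eq:transport}. The hypothesis of \cite[Theorem 1.12]{SZ} serves to sum it along $C$. In $L$ the solution itself is an unknown.
\item The space $L^1$ has to be infinite-dimensional even when $C$ is a point. For $C=\{0\}\subset\RR^2$ and $\pi=g\,\partial_{y_1}\wedge\partial_{y_2}$, the set $-\Def$ is the zero set of $g$. This can be a Cantor set, whereas a real algebraic set has finitely many components.
\end{enumerate}
\end{remark}

Two propositions remain to be proved. Both use the following computation.

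\begin{lemma}\label{lem:help}
\begin{enumerate}
\item[(i)] Let $D$ be $\delta$ or $\delta+d$. Let $Z$ have degree one, and let $u$ be $\fa$-valued of degree zero, with coefficients in $\Lambda$. Then $Z^u:=e^{[\cdot,u]}Z+Du$ satisfies
\[
DZ^u+\half[Z^u,Z^u]=e^{[\cdot,u]}\big(DZ+\half[Z,Z]\big).
\]
\item[(ii)] In the notation of Definition \ref{def:L}, put
\[
R=(\delta+d)A+\half[A,A],\qquad K=e^{[\cdot,f]}A(1)+\delta f .
\]
Then $PK=b_-+\delta f$ and $\delta w+\MC(w)=\pr\,R-dt\,PK$. The two terms on the right lie in $\Lambda\otimes\fg$ and $\Lambda\otimes L^0$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $T=e^{[\cdot,u]}$ preserves brackets. Since $\fa$ is abelian, we have $D(TZ)=T(DZ)-[Du,TZ]$ and $[Du,Du]=0$. Now expand the left-hand side.

(ii) We have $[b_+,f]=0$, so $PK=b-b_++\delta f$. Further, $\pr(\delta A)=\delta z$ and $\delta(dt\,f)=-dt\,\delta f$. Substitute these into \eqref{eq:MC}.
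\end{proof}

\begin{prop}\label{prop:jac}
The brackets defined by \eqref{eq:MC} satisfy the higher Jacobi identities.
\end{prop}

\begin{proof}
Let $w'=w-\epsilon\MC(w)$ be as in Remark \ref{rem:conv}(3), and let $A,R,K$ and $f$ refer to $w'$. Write $\equiv$ for equality modulo $\epsilon$. Note that an element $\eta$ with $\eta\equiv0$ and $\delta\eta\equiv0$ is zero.

By construction $\delta w'+\MC(w')\equiv0$. Lemma \ref{lem:help}(ii) then gives $PK\equiv0$ and $R\equiv t\rho$, where $\rho=PR(1)$. By Lemma \ref{lem:help}(i),
\[
\delta K+\half[K,K]=e^{[\cdot,f]}R(1)\equiv\rho .
\]
Apply $P$. Since $\ker P$ is a subalgebra, $P[K,K]\equiv0$, so $\delta PK\equiv\rho$.

Now $\delta PK$ takes values in $\fa^{-1}$, because $PK=b_-+\delta f$. On the other hand $\rho$ takes values in $\fa^{\ge0}$, because $A$ takes values in $\fh^{\ge0}$. Thus $\delta PK\equiv0$ and $\rho\equiv0$. The first congruence gives $PK=0$, and the second gives $R\equiv0$. The Bianchi identity yields $\delta R=-dR-[A,R]\equiv0$, so $R=0$. By Lemma \ref{lem:help}(ii), $w'$ is Maurer-Cartan.
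\end{proof}

\begin{prop}\label{prop:qi}
For $a=f+a_+$, with $f\in\Lambda\otimes\fa^{-1}$ and $a_+\in\Lambda\otimes\fa^{\ge0}$, set
\[
i(a)=\pr\big(e^{t[\cdot,a_+]}\pi-\pi\big)+dt\,a .
\]
Then $i\colon\fa\to L$ is an $L_\infty$-quasi-isomorphism, and its linear part maps the $\lambda_1$-closed sections bijectively onto the $1$-cocycles. For $\alpha\in\Def$, the twist of $L$ by $w_\alpha$ is strictly isomorphic to the algebra $L$ of the Poisson structure $(\phi^\alpha)_*\pi$.
\end{prop}

\begin{proof}
Let $a$ be Maurer-Cartan over $\Lambda$, and put $\kappa=P(e^{[\cdot,a_+]}\pi)\in\Lambda\otimes\fa^{\ge1}$. For $w=i(a)$ we have $\pi+z(1)=e^{[\cdot,a_+]}\pi-\kappa$, and hence
\[
b=P(e^{[\cdot,a]}\pi)-\kappa=-\delta a-\kappa .
\]
It follows that $PK=b_-+\delta f=0$ and
\[
A=e^{[\cdot,ta_+]}\pi+(\delta+d)(ta_+).
\]
By Lemma \ref{lem:help}(i), $R=0$. So $i(a)$ is Maurer-Cartan, and $i$ is an $L_\infty$-morphism.

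Filter $\fa$ and $L$ by the degree in $\fh$. These filtrations are finite. On the associated graded complexes the differentials are $0$ and $d$, and the linear part of $i$ is $a\mapsto dt\,a$. In $\fh$-degrees $-1$ and $0$ this map is an isomorphism. In each $\fh$-degree $k\ge1$ the target is the two-term complex
\begin{equation}\label{eq:two}
\{X: X(0)=0,\ PX(1)=0\}\xrightarrow{\ d\ }\{dt\,Y\}.
\end{equation}
Here $d$ is injective, and $dt\,Y\mapsto P\int_0^1Y\,dt$ identifies its cokernel with $\fa^k$. Thus $i$ is a quasi-isomorphism. Linearizing \eqref{eq:transport} shows that the $1$-cocycles of $L$ are the elements $t[\pi,\alpha]+dt\,\alpha$ with $P[\pi,\alpha]=0$, as claimed.

Finally let $\alpha\in\Def$ and $\pi_t=(\phi^{t\alpha})_*\pi$. The operator $\Theta=(\phi^{(1-t)\alpha})_*$ preserves brackets, fixes $\fa$-valued paths, and is the identity at $t=1$. So it is a linear automorphism of $L$, and it commutes with $\pr$. It also satisfies
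\[
\Theta\pi_t=\pi_1,\qquad d\Theta\zeta=\Theta(d\zeta+[dt\,\alpha,\zeta]).
\]
Let $b,A$ belong to $w_\alpha+w$ and $\pi$, and let $b',A'$ belong to $\Theta w$ and $\pi_1$. Then $b'=b$ and $A'=\Theta(A-dt\,\alpha)$. Therefore
\[
dA'+\half[A',A']=\Theta\big(dA+\half[A,A]\big).
\]
By \eqref{eq:MC}, $\Theta$ is the required isomorphism.
\end{proof}

\section{The global case}\label{sec:glob}

In this section $C$ is a compact coisotropic submanifold of a smooth Poisson manifold $(M,\pi)$. We show that the full path algebra, which involves no choices, classifies the coisotropic submanifolds reached from $C$ by an isotopy.

The map $P\colon\chi^\bullet(M)\to\Gamma(\wedge NC)$ is canonical. Let $\fG$ be the DGLA of all $\zeta=X+dt\,Y$ with compact support in $[0,1]\times M$ such that $\zeta(0)=0$ and $P\zeta(1)=0$. Its differential is $d_\pi$. Gauge equivalences in $\fG$ are required to have compact support too.

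\begin{defi}
A \emph{marked coisotropic submanifold} is a smooth path $(C_t)_{t\in[0,1]}$ of compact submanifolds with $C_0=C$ and $C_1$ coisotropic. Two of them are \emph{equivalent} if they are joined by a smooth family $(C_{s,t})$ of such paths for which $(C_{s,1})_s$ is a Hamiltonian family.
\end{defi}

\begin{thm}\label{thm:glob}
\hspace{0cm}
\begin{enumerate}
\item The DGLA $\fG$ is quasi-isomorphic to $\fa$.
\item Its Maurer-Cartan elements correspond bijectively to the compactly supported isotopies $(\phi_t)$ of $M$ with $\phi_0=\mathrm{id}$ and $\phi_1^{-1}(C)$ coisotropic.
\item The assignment $(\phi_t)\mapsto(\phi_t^{-1}(C))$ induces a bijection between gauge equivalence classes and equivalence classes of marked coisotropic submanifolds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is the smooth version of the result of \cite{V,B}. Choose a tubular neighbourhood $E\subset M$. Restriction is a DGLA morphism $\fG\to\fF$. Define $j\colon\fa\to\fF$ by
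\[
j(a)=\pr(e^{t[\cdot,a]}\pi-\pi)+dt\,a .
\]
If $a$ is Maurer-Cartan over $\Lambda$, then $\pi+j(a)=e^{[\cdot,ta]}\pi+(\delta+d)(ta)$. So $j$ is an $L_\infty$-morphism by Lemma \ref{lem:help}(i). Filter by multivector degree. For both $\fG$ and $\fF$ the graded pieces have the form \eqref{eq:two}, with cohomology identified with $\Gamma(\wedge NC)$ by $P\int_0^1$. Hence both morphisms are quasi-isomorphisms.

(2) For $X+dt\,Y\in\fG^1$, let $\phi_t$ be the flow of $Y(t)$. As in \eqref{eq:transport}, the Maurer-Cartan equation says that $\pi+X(t)=(\phi_t)_*\pi$. The condition $PX(1)=0$ says that $\phi_1^{-1}(C)$ is coisotropic.

(3) By (2), a gauge equivalence has the form
\[
\pi_{s,t}-\pi+dt\,Y+ds\,u+ds\,dt\,h .
\]
Here $\pi_{s,t}=(\phi_{s,t})_*\pi$ for a smooth family of isotopies as in (2), generated in $t$ by $Y$. The family of vector fields $u$ vanishes at $t=0$ and is tangent to $C$ at $t=1$, and $h$ is a family of functions. The remaining equations are
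\begin{equation}\label{eq:flat}
\partial_s\pi_{s,t}+[u,\pi_{s,t}]=0,\qquad\partial_sY-\partial_tu+[u,Y]+[\pi_{s,t},h]=0 .
\end{equation}

The vector field $v=(\partial_s\phi_{s,t})\circ\phi_{s,t}^{-1}$ vanishes at $t=0$ and solves \eqref{eq:flat} with $h=0$. Subtracting, the second equation becomes $\partial_t\big(\phi_{s,t}^*(u-v)\big)=[\pi,\phi_{s,t}^*h]$. Equivalently,
\[
\phi_{s,t}^*(u-v)=\Big[\pi,\int_0^t\phi_{s,\tau}^*h\,d\tau\Big].
\]
This determines $u$, and it implies the first equation because Hamiltonian vector fields preserve $\pi$.

Put $H_s=\int_0^1\phi_{s,\tau}^*h\,d\tau$. The family $\phi_{s,1}^{-1}(C)$ is moved by $-\phi_{s,1}^*v$. So $u$ is tangent to $C$ at $t=1$ if and only if $[\pi,H_s]$ moves this family. Every compactly supported $H_s$ occurs, for $h=H_s\circ\phi_{s,t}^{-1}$. Hence two isotopies are gauge equivalent if and only if they are joined by a family $\phi_{s,t}$ for which $\phi_{s,1}^{-1}(C)$ is Hamiltonian.

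The map in (3) is therefore well defined, and it is surjective by the isotopy extension theorem. For injectivity, let $C_{s,t}$ be an equivalence between the paths of two isotopies. Reparametrize it to be independent of $s$ near $s=0$ and near $s=1$. Choose compactly supported vector fields $Z_{s,t}$, smooth in $(s,t)$, which move $t\mapsto C_{s,t}$. This condition is convex, so using cut-off functions in $s$ we may assume that $Z_{0,t}$ and $Z_{1,t}$ generate the inverses of the two given isotopies. The inverses of the flows of $Z_{s,t}$ form the required family $\phi_{s,t}$.
\end{proof}

\section{Simultaneous deformations and optimality}\label{sec:sim}

We return to a vector bundle $E\to C$. We first allow the Poisson structure to vary. Then we examine how far the algebra $L$ can be simplified.

\subsection{Simultaneous deformations}

Let $\hat\fg$ be defined like $\fg$, but without the condition $\zeta(0)=0$ and with differential $d$. This DGLA does not depend on any Poisson structure. The following statement is the counterpart of \cite[Corollary 3.1]{SZ} for all smooth Poisson structures.

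\begin{cor}
The map $X+dt\,\alpha\mapsto(X(0),\alpha)$ is a bijection from the Maurer-Cartan elements of $\hat\fg$ onto the pairs $(\pi',\alpha)$ such that $\pi'$ is a smooth Poisson structure on $E$ and $\graph(-\alpha)$ is coisotropic for $\pi'$.
\end{cor}

\begin{proof}
The Maurer-Cartan equation is \eqref{eq:transport} with $\pi_t=X(t)$. It holds if and only if $X(t)=(\phi^{t\alpha})_*X(0)$ and $X(0)$ is Poisson. The condition $PX(1)=0$ expresses coisotropy.
\end{proof}

\subsection{Higher brackets are needed}

The positive part of $L$ is a DGLA, and so is $\fG$. One may ask whether all of $L$ can be replaced by a DGLA in the same range of degrees. This fails already for first order deformations.

\begin{prop}\label{prop:nogo}
Let $C=\RR^2/\mathbb Z^2$, $E=C\times\RR$ and $\pi=y\,\partial_{q_1}\wedge\partial_{q_2}$, where $y$ is the fibre coordinate. Let $\fl$ be a DGLA concentrated in degrees $\ge0$, and let $j\colon\fa\to\fl$ be an $L_\infty$-quasi-isomorphism. Then some $1$-cocycle of $\fl$ does not lie in $j_1(\Gamma(E))$.
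\end{prop}

\begin{proof}
We have $\fa=\mathcal C^\infty(C)[1]\oplus\Gamma(E)$. A direct computation gives $\lambda_1=\lambda_2=0$ and
\[
\lambda_3(f,f',\partial_y)=\pm(\partial_{q_1}f\,\partial_{q_2}f'-\partial_{q_2}f\,\partial_{q_1}f'),
\]
which is not identically zero. Since $\lambda_1=0$, the map $j_1$ is injective and its image contains no nonzero coboundary.

Suppose that every $1$-cocycle lies in this image. Then $d\fl^0=0$, so $\fl^0=H^0(\fl)$. This Lie algebra is abelian because $\lambda_2=0$. The elements $j_2(f,f')$ and $j_3(f,f',\partial_y)$ lie in $\fl^{-1}=0$. The morphism equation in arity three therefore reads
\[
j_1\lambda_3(f,f',\partial_y)=\pm[j_2(f,\partial_y),j_1f']\pm[j_2(f',\partial_y),j_1f].
\]
The right-hand side lies in $[\fl^0,\fl^0]=0$, which contradicts the injectivity of $j_1$.
\end{proof}

\begin{remark}
Consider models in non-negative degrees with the properties of Theorem \ref{main}. We have shown that arity $\dim C+2$ always suffices for them and that arity two does not. We do not know whether arity three always suffices.
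\end{remark}

\subsection{The reach of the original algebra}

Let $\mu=(\mu_k)_{k\ge0}$ be a positive sequence whose ratios $r_k=\mu_{k+1}/\mu_k$ are non-decreasing. A smooth function $g$ on an interval is \emph{of class $\mu$} if $|g^{(k)}|\le B^{k+1}\mu_k$ for some $B$ and all $k$. We use the Denjoy-Carleman theorem \cite{Ca}. If $\sum1/r_k=\infty$, a function of class $\mu$ with vanishing Taylor series at one point is zero. If $\sum1/r_k<\infty$, there is a nonzero compactly supported function of class $\mu$ on $\RR$.

Let $\pi$ be defined on an open, fibrewise star-shaped neighbourhood $U$ of $C$. We say that $\pi$ is \emph{of class $\mu$ along rays} if, for each $v\in U$, its coefficients in bundle coordinates at the point $tv$ are of class $\mu$ in $t\in[0,1]$. For $\mu_k=k!$ this includes all Poisson structures that are real analytic on the fibres of $U$, and in particular the fibrewise entire ones.

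\begin{prop}
\hspace{0cm}
\begin{enumerate}
\item If $\sum1/r_k=\infty$, there are real numbers $c_{nk}$, depending only on $\mu$, with the following property. If $\pi$ is of class $\mu$ along rays, $C$ is coisotropic and $\graph(-\alpha)\subset U$, then pointwise on $C$
\[
\lim_{n\to\infty}\sum_{k=1}^n\frac{c_{nk}}{k!}\lambda_k(\alpha^{\otimes k})=P((\phi^\alpha)_*\pi).
\]
In particular, this limit vanishes if and only if $\graph(-\alpha)$ is coisotropic.
\item If $\sum1/r_k<\infty$, there is a Poisson structure of class $\mu$ along rays for which all $\lambda_k$ vanish, although arbitrarily small sections fail to be coisotropic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The idea of such a summation method is Carleman's \cite{Ca}. Put $\sigma_k=\sum_{j\le k}1/r_j$, $\nu_0=\mu_0$ and $\nu_{k+1}=r_k\sigma_k\nu_k$. Then $(\nu_k/\mu_k)^{1/k}\to\infty$, and $\sum1/(r_k\sigma_k)=\infty$ by the Abel-Dini theorem. Let $\mathcal H$ be the Hilbert space of smooth functions on $[0,1]$ with
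\[
\|g\|^2=\sum_k\|g^{(k)}\|_{L^2}^2/\nu_k^2<\infty .
\]
It contains all functions of class $\mu$. For $g\in\mathcal H$ we have
\[
\sup|g^{(k)}|\le\|g^{(k)}\|_{L^2}+\|g^{(k+1)}\|_{L^2}\le(\nu_k+\nu_{k+1})\|g\| .
\]
So evaluations of derivatives are continuous on $\mathcal H$, and every $g\in\mathcal H$ is of class $(\nu_{k+1})_k$. By the Denjoy-Carleman theorem, the functionals $g\mapsto g^{(k)}(0)$ have no common zero other than $0$. Their span is thus dense in $\mathcal H^*$.

Let $g\mapsto\sum_{k=0}^nc_{nk}g^{(k)}(0)/k!$ be the orthogonal projection of $g\mapsto g(1)$ onto the span of the first $n+1$ of these functionals. These projections converge to $g\mapsto g(1)$.

Now fix $x\in C$ and let $g(t)=P((\phi^{t\alpha})_*\pi)|_x$. Each component of $g$ is a sum of coefficients of $\pi$ at $-t\alpha(x)$, multiplied by polynomials in $t$. Hence it is of class $\mu$. Finally, $g(0)=0$ and $g^{(k)}(0)=\lambda_k(\alpha^{\otimes k})|_x$.

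(2) Take a nonzero compactly supported $g$ of class $\mu$, translated so that $0$ is the smallest point of its support. Let $C=\{0\}\subset\RR^2$ and $\pi=g(y_1)\,\partial_{y_1}\wedge\partial_{y_2}$. The Taylor series of $\pi$ at $C$ vanishes, and hence so do all $\lambda_k$. But a point is coisotropic only if $\pi$ vanishes there.
\end{proof}

\end{document}
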